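# Recognizing the degree sequences of k-trees is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose, Dujmović, Krizanc, Langerman, Morin, Wood and Wuhrer characterized the degree sequences of 2-trees and asked for a characterization for $k$-trees with $k\ge3$. We prove that recognizing these sequences is NP-complete for every fixed $k\ge 23$. The same holds for the degree sequences of graphs of treewidth at most $k$. If the sequence is given by its distinct values and their multiplicities, the problem is NP-hard for every fixed $k\ge3$, whereas it is polynomial for $k\le2$.

## 1. Introduction

A *$k$-tree* is a graph obtained from $K_{k+1}$ by repeatedly adding a vertex whose neighbourhood is a $k$-clique. These are the edge-maximal graphs of treewidth $k$.

### Previous results

A list of $n\ge2$ positive integers is the degree sequence of a tree exactly when its sum is $2n-2$. Bose et al. [1] characterized the degree sequences of 2-trees by five elementary conditions on the degrees and their multiplicities. They deduced a linear-time algorithm and posed the case $k\ge3$ as an open problem.

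Lotker, Majumdar, Narayanaswamy and Weber [2] showed that the obvious necessary conditions are insufficient for every $k\ge2$. Further necessary conditions appear in [1, §6]. Duke and Winkler [3] studied the degree *sets* of $k$-trees. To my knowledge, neither a polynomial algorithm nor a hardness result was known for any $k\ge3$, even with $k$ part of the input. See [4, §1.2] for a recent account of degree realization in sparse graph classes.

Zhang and Tian [5] recently proved that recognizing planar degree sequences is NP-complete. Their yes-instances are realized by planar 3-trees. Their analysis of realizations depends on planarity, however, and does not apply to unrestricted $k$-trees, where any number of vertices may be attached to the same clique.

### New results

**Theorem 1.** For every fixed $k\ge23$, it is NP-complete to decide whether a list of integers $d_1,\dots,d_n$ is the degree sequence of a $k$-tree.

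Consequently, for these $k$ there is no good characterization (one giving efficiently checkable certificates for both answers) unless $\mathrm{NP}=\mathrm{coNP}$. Even an algorithm with running time $n^{f(k)}$ would imply $\mathrm P=\mathrm{NP}$.

**Corollary 2.** For every fixed $k\ge 23$, it is NP-complete to decide whether a list of integers is the degree sequence of a graph of treewidth at most $k$.

*Proof.* A realization with a tree decomposition is a certificate. A graph of treewidth at most $k$ on $n>k$ vertices is a spanning subgraph of a $k$-tree, and every $n$-vertex $k$-tree has degree sum $2kn-k(k+1)$. So the two problems coincide on lists with $n>k$ and this sum. Any other list is not the degree sequence of a $k$-tree. ∎

The *multiplicity table* of a sequence lists its distinct values and their multiplicities in binary. The characterizations for $k=1$ and $k=2$ can be checked in time polynomial in the size of this table. Unless $\mathrm P=\mathrm{NP}$, these are the only values of $k$ with such a characterization.

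**Theorem 3.** For every fixed $k\ge3$, it is NP-hard to decide whether a multiplicity table describes the degree sequence of a $k$-tree.

The complexity for explicitly listed sequences with $3\le k\le22$ is not settled here.

## 2. Tilings

We use the standard representation of chordal graphs by subtrees of a tree [6], in the following form.

A *$k$-tiling* of a tree $T$ is a family of nonempty subtrees, called *tiles*, such that every node lies in exactly $k+1$ tiles and every edge lies in exactly $k$ tiles. Repeated tiles are allowed. The *size* of a tile is its number of nodes. The definition gives:

> **(★)** On crossing an edge of $T$, we leave exactly one tile and enter exactly one tile.

In particular, every leaf of $T$ forms a tile of size 1.

**Lemma 4.** The list $d_1,\dots,d_n$ is the degree sequence of a $k$-tree if and only if some $k$-tiling has tile sizes $d_1-k+1,\dots,d_n-k+1$. A $k$-tiling with $n$ tiles has $n-k$ nodes.

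*Proof.* Consider the intersection graph of the tiles. A one-node tree gives $K_{k+1}$. Every larger tiling arises from a smaller one by attaching a leaf to a node $v$, extending $k$ of the tiles at $v$ to that leaf, and adding a singleton tile. In the graph, this adds a vertex adjacent to a $k$-clique. Every $k$-clique can be used, because pairwise intersecting subtrees have a common node.

Thus the intersection graphs are exactly the $k$-trees. Each step adds one node and one tile, and preserves the identity $\text{degree}=\text{size}+k-1$. ∎

The next observation is from [1, §6].

**Lemma 5.** The list $(d_1,\dots,d_n)$ is the degree sequence of a $k$-tree if and only if $(d_1+1,\dots,d_n+1,n)$ is the degree sequence of a $(k+1)$-tree.

*Proof.* The second list prescribes the same tile sizes as the first, together with one tile that must be the whole tree. Add or delete this tile. ∎

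The problem in Theorem 1 is in NP, since a $k$-tree with its construction order is a certificate. By Lemma 5, it suffices to prove hardness for $k=23$ in Theorem 1 and for $k=3$ in Theorem 3.

We write $[a,b]$ for an interval of integers, viewed as a path.

## 3. Proof of Theorem 3

We reduce from the NP-complete problem PARTITION [7]: given positive integers $s_1,\dots,s_N$ in binary with sum $2S$, decide whether some of them sum to $S$.

Prescribe the following tile sizes:

- two tiles of size 1 and two of size 3;
- one tile of size $3s_i+2$ for each $i$;
- $3S+2-N$ tiles of size 2.

The multiplicity table has polynomial size. There are $3S+6$ tiles, so a 3-tiling with these sizes has $\ell=3S+3$ nodes. Call a tile *long* if its size is at least 3.

Suppose the tiling exists. There are only two singleton tiles, so $T$ is a path $[1,\ell]$ and the singletons are its ends. The unique tile ending at 2 must then be $[1,2]$. Hence exactly two long tiles begin at 1. Likewise, exactly two end at $\ell$.

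For $2\le i\le\ell-2$, exactly one tile begins at $i$ and exactly one ends at $i+1$. Either both are $[i,i+1]$ or both are long. So the long tiles form two chains from 1 to $\ell$, in which consecutive tiles overlap in two nodes. Along each chain,
$$\sum(\text{size}-2)=\ell-2=3S+1 .$$
Reducing modulo 3 shows that each chain has exactly one tile of size 3. Therefore the numbers $s_i$ in each chain sum to $S$.

Conversely, given a partition, form two such chains. Put a tile of size 3 first in one chain and last in the other. The overlaps $[i,i+1]$ have $i\equiv2\pmod 3$ in the first chain and $i\equiv1\pmod3$ in the second, so all $N$ overlaps are distinct. Add the two end singletons, and add each of the $\ell-1-N$ intervals $[i,i+1]$ that is not an overlap. This is a 3-tiling with the prescribed sizes. ∎

## 4. The reduction for Theorem 1

We use the following problem. Hulett, Will and Woeginger [8] proved that it is NP-complete even when the numbers are written in unary.

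> **Distinct Numerical Matching with Target Sums.** We are given three sets $X$, $Y$ and $\{t_1,\dots,t_N\}$, each of $N$ distinct positive integers, with $\sum X+\sum Y=\sum_j t_j$. Can we enumerate $X=\{x_1,\dots,x_N\}$ and $Y=\{y_1,\dots,y_N\}$ so that $x_j+y_j=t_j$ for all $j$?

Assume $N\ge2$. Let $K$ be one more than the largest input number, and add $K$, $3K$ and $4K$ to the members of the three sets, respectively. This preserves the answer and ensures:

> **(D)** All $3N$ numbers are distinct. If two of them, possibly equal, sum to some $t_j$, then one is in $X$ and the other is in $Y$.

Put
$$E=4000N^3,\qquad M=10NE,\qquad \ell=M\sum_jt_j+56,\qquad \rho=18(N-1).$$
For $0\le j\le N$ and $0\le\lambda\le7$, put
$$e_{j,\lambda}=\begin{cases}24&\text{if } j\in\{0,N\}\text{ or }\lambda=0,\\ 25+\lambda&\text{otherwise.}\end{cases}$$

We prescribe the following tiles.

1. **One tile $Z$**, of size $\ell$.
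2. **$9N$ large tiles**, each with an assigned *value*:
   - for each $x\in X$, one of value $x$ and size $Mx$;
   - for each $y\in Y$, one of value $y$ and size $My+71$;
   - for $1\le j\le N$ and $1\le\lambda\le7$, one of value $t_j$ and size $Mt_j+8+e_{j-1,\lambda}+e_{j,\lambda}$.
3. **Small tiles:**
   - two of each size $1,\dots,14$;
   - a further $2(N-1)$ of size 1 and $16(N-1)$ of size 2;
   - $\ell-9N-6$ of size 15.

The tile $Z$ counts as neither large nor small. A large tile of value $s$ has size between $Ms$ and $Ms+72$.

There are $\ell+\rho+23$ tiles, so the list can be written in polynomial time. By Lemma 4, any 23-tiling with these sizes has **exactly $\rho$ nodes outside $Z$**.

**Proposition 6.** A 23-tiling with these sizes exists if and only if the matching instance has a solution.

Adding 22 to every size gives a degree list, so this proposition implies Theorem 1.

Here is the idea. The sizes force $T$ to be a long path with short branches. A typical node lies in $Z$, in 15 small tiles and in 8 large tiles, so the large tiles run along the path in eight "lanes". By itself, this would encode only a partition into a bounded number of parts, which is easy for unary input. To fit $\rho$ nodes outside $Z$, however, we need $2(N-1)$ branches of nine nodes each. Such a branch can occur only where all eight lanes change tile together, and each such place supports at most two branches. The lanes must therefore synchronize $N-1$ times, and this encodes the matching.

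## 5. From a matching to a tiling

Suppose $x_j+y_j=t_j$ for all $j$. Put $p_0=0$ and $p_j=M(t_1+\dots+t_j)$. Start with the path $P=[-24,p_N+31]$, which has $\ell$ nodes, and with these tiles:

- $Z=P$;
- eight further copies of $P$, called *lanes* $0,\dots,7$;
- all nonempty intervals $[i,i+14]\cap P$.

This is a 23-tiling. Its small tiles consist of two of each size $1,\dots,14$ and $\ell-14$ of size 15.

A family of intervals remains a tiling if we change it while preserving the multiset of left ends and the multiset of right ends. (This is the "site swap" principle for juggling sequences; cf. [9].) To *split* a lane piece $[L,R]$ at a subinterval $[a,b]$ means to replace it by $[L,b]$ and $[a,R]$. Splitting adds the left end $a$ and the right end $b$.

**Junctions.** For each $1\le j<N$, make the following change, in coordinates relative to $p_j$. Delete the 22 tiles $[i,i+14]$ with $-14\le i\le7$. Insert the 14 tiles
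$$[i,i+5]\ \ (-5\le i\le0),\qquad [-7,6],\qquad [i,i+5]\ \ (2\le i\le7),\qquad [1,14].$$
Split lane $\lambda$ at $[-\alpha_\lambda,\,7+\alpha_\lambda]$, where
$$(\alpha_0,\dots,\alpha_7)=(6,8,9,10,11,12,13,14).$$
The new left ends are exactly $-14,\dots,7$ and the new right ends are exactly $0,\dots,21$. These are the ends that were deleted, so we still have a tiling.

**Branches.** At a junction, each of the nodes 0 and 7 lies in $Z$, in 16 lane pieces, in six tiles of size 6 and in one tile of size 14. Each of the 14 inserted tiles contains exactly one of these two nodes.

At each of the two nodes, attach a new path $u_1\dots u_9$ by its end $u_1$. Extend the tile of size 14 to $u_1$. Extend the six tiles of size 6 and the 16 lane pieces over the whole new path. Add the tiles
$$\{u_1,u_2\},\ \{u_2,u_3\},\ \dots,\ \{u_8,u_9\},\ \{u_9\}.$$
Every new node lies in 24 tiles and every new edge in 23. All 14 inserted tiles now have size 15. Over all junctions, we have added $2(N-1)$ tiles of size 1 and $16(N-1)$ tiles of size 2.

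The $j$th piece of lane $\lambda$ consists of $[p_{j-1},p_j+7]$ and some further nodes at each of its two ends. There are $\alpha_\lambda+18$ further nodes at a junction and 24 at an end of $P$. Its size is therefore $Mt_j+8+e_{j-1,\lambda}+e_{j,\lambda}$. For $\lambda\ge1$ this is as prescribed. For $\lambda=0$ it equals $Mt_j+56$.

**Splitting lane 0.** For each $1\le j\le N$, let $i=p_{j-1}+Mx_j-39$. The tile $[i,i+14]$ is far from all junctions and from the ends of $P$. Delete it, and split the $j$th piece of lane 0 at $[i,i+14]$. Each part keeps the branches at its own end. The two parts have sizes $Mx_j$ and $My_j+71$.

The number of tiles of size 15 is now $\ell-14-8(N-1)-N=\ell-9N-6$. All sizes are as prescribed.

## 6. From a tiling to a matching

Fix any 23-tiling of a tree $T$ with the prescribed sizes.

### Step 1. Almost all nodes are regular

There are $2N$ singleton tiles, so $T$ has at most $2N$ leaves. It follows that:

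- at most $4N$ nodes have degree different from 2;
- each subtree has at most $2N$ *boundary edges*, meaning edges with exactly one end in the subtree;
- at most $1+15\cdot2N\le31N$ nodes lie within distance 15 of any given node.

*Mark* a node if it has degree different from 2, lies in a tile of size less than 15, lies outside $Z$, or is an end of a boundary edge of a large tile. The number of marked nodes is at most
$$4N+\bigl(210+34(N-1)\bigr)+18(N-1)+36N^2\le106N^2 .$$
Call a node *regular* if its distance from every marked node exceeds 15. At most $106\cdot31N^3<E$ nodes are not regular. In particular, $Z$ and every large tile contain regular nodes.

Let $u_0$ be regular. It is the centre of a path $u_{-15}\dots u_{15}$ of unmarked nodes. For $-14\le i\le0$, the tile entered on going from $u_{i-1}$ to $u_i$ has size 15, so it equals $\{u_i,\dots,u_{i+14}\}$. By (★), no other small tile contains $u_0$. Hence:

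> **(R)** Every regular node lies in $Z$, in exactly 15 small tiles and in exactly 8 large tiles.

### Step 2. The regular nodes lie on a path

Let $P_0$ be the smallest subtree containing all regular nodes. Let $u_0$ be a leaf of $P_0$. It is regular, so it has exactly one neighbour outside $P_0$. Let $C$ be the component of $T-P_0$ containing that neighbour.

Walk along $u_{-15},\dots,u_0$ and continue into $C$. Write $I_i$ for the tile entered at $u_i$. We show by induction that the walk meets no branching, and that at each $u_j$ with $j\ge0$, the tiles $I_{j-14},\dots,I_j$ are small and contain $u_j$. Step 1 gives this for $j=0$.

At $u_j$, the tile $I_{j-14}$ already has 15 nodes, so we leave it on every onward edge. By (★), every other tile at $u_j$ contains every onward edge. But $I_{j-13}$ has room for only one more node, so there is at most one onward edge. If there is one, the tile $I_{j+1}$ lies in $C$. It contains no regular node and is therefore small. This completes the induction.

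Thus $C$ is a path ending in a leaf $u_s$, and $s>15$ because leaves are marked. We leave only small tiles along it, so $C\subseteq Z$. The tiles $I_{s-13},\dots,I_s$ lie in $C$ and have sizes $14,13,\dots,1$. Call $C$ a *cap*.

Different leaves of $P_0$ give disjoint caps, and there are only two tiles of size 14. Therefore $P_0$ is a path. Together with its two caps it forms a path $P\subseteq Z$, which we call the *spine*. The components of $T-P$ are the *branches*. Each branch is attached to a non-regular node of $P_0$.

We have located two tiles of each size $1,\dots,14$ in the caps. Call the other tiles of size less than 15 *spare*. There are exactly $\rho$ spare tiles: $2(N-1)$ of size 1 and $16(N-1)$ of size 2.

Let $u,u'$ be consecutive regular nodes along $P$. The *gap* between them consists of the spine nodes strictly between them, together with the branches attached there. Every branch lies in a gap.

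A large tile meeting this gap contains some regular node, so it contains $u$ or $u'$. By (R):

> **(G)** At most 16 large tiles meet a gap. Hence each node of a gap lies in at least 7 small tiles, and in at least 8 if it is outside $Z$.

Call the gap a *break* if exactly 16 large tiles meet it. In that case, no large tile contains both $u$ and $u'$.

### Step 3. The branches are paths outside $Z$

Root $T$ at an end of $P$. The *top* of a tile is its node nearest the root. By (★), each non-root node is the top of exactly one tile. A tile whose top is in a branch lies inside that branch, so it is spare or has size 15.

We first normalize the branches. Suppose a branch node $u$, with parent $u^-$, has a child $u^+$ outside the tile with top $u$. Then the edges $u^-u$ and $uu^+$ lie in the same 23 tiles. Replace the edge $uu^+$ by $u^-u^+$, keeping the node set of every tile. The result is again a tiling, and the sum of the depths of the nodes has decreased.

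We keep the original set of regular nodes. The spine and the node sets of the gaps are unchanged, so (R) and (G) still hold. After finitely many such moves:

> **(N)** Every child of a branch node $u$ lies in the tile with top $u$.

Let $u_1$ be a branch node with parent $v$, and let $W$ consist of $u_1$ and its descendants. Call $W$ a *whisker at $v$* if all tiles with top in $W$ are spare.

By (N), a whisker is a path $u_1\dots u_c$, and the tiles with top in it are $\{u_1,u_2\},\dots,\{u_{c-1},u_c\},\{u_c\}$. For $2\le i<c$, the tile we leave on going from $u_i$ to $u_{i+1}$ is $\{u_{i-1},u_i\}$. Therefore:

> **(W)** Of the 24 tiles at $v$, one is disjoint from $W$, another meets $W$ only in $u_1$, and the remaining 22 contain $W$.

When $c=1$, any of the 23 tiles at $v$ that contain $u_1$ may serve as the second tile.

**Claim.** Suppose a tile of size 15 has its top $v_0$ in a branch. Then some whisker lying below $v_0$ meets $Z$. In particular, $v_0\in Z$.

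*Proof.* Among the tiles of size 15 with top at or below $v_0$, choose a tile $A$ whose top $v$ is deepest. The nodes strictly below $v$ form whiskers $W_1,\dots,W_t$ at $v$. Put $a_i=|A\cap W_i|$. Then $a_i\ge1$ by (N), and $\sum_i a_i=14$.

Let $B\ne A$ be a small tile containing $v$. Its top is at some distance $g_B\ge1$ above $v$. The tile $B$ cannot contain the root, because a cap has more than 15 nodes. Hence the numbers $g_B$ are distinct.

The tile $B$ has at most $14-g_B$ nodes strictly below $v$. Thus
$$g_B\le\sum_{i=1}^t\bigl(a_i-|B\cap W_i|\bigr).\tag{1}$$
A term on the right is nonpositive if $B$ contains $W_i$. Suppose that no $W_i$ meets $Z$, and sum (1) over all $B$.

If $v\notin Z$, there are at least 7 such tiles $B$ by (G). Using (W), we obtain
$$28\le\sum_Bg_B\le\sum_i\bigl(a_i+(a_i-1)\bigr)\le27 .$$

If $v\in Z$, there are at least 6 such tiles. For each $i$, the tile at $v$ disjoint from $W_i$ is $Z$. Hence
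$$21\le\sum_Bg_B\le\sum_i(a_i-1)\le13 .$$

Both cases are impossible, so some $W_i$ meets $Z$. Since $Z$ is connected and contains the root, it also contains $v_0$. ∎

Each of the $\rho$ nodes outside $Z$ lies in a branch. By the Claim, each is the top of a spare tile. There are exactly $\rho$ spare tiles, so **every spare tile has its top outside $Z$**.

Every node of a whisker is the top of a spare tile, so no whisker meets $Z$. By the Claim again, no tile of size 15 has its top in a branch. Hence every branch is a whisker. Each contains exactly one singleton tile, and all spare tiles lie in branches. We conclude:

> **(B)** There are exactly $2(N-1)$ branches. They are whiskers disjoint from $Z$, with $18(N-1)$ nodes in total. Every small tile meeting $P_0$ has size 15.

### Step 4. Every branch lies in a break

Number the spine nodes consecutively. The *trace* of a tile is its intersection with $P$. Small tiles meeting $P_0$ do not reach the ends of $P$. By (★), their traces have distinct left ends and distinct right ends.

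Consider a branch with $c$ nodes, attached at the spine node $p$. Call $p$ its *foot*. The tile at $p$ disjoint from the branch is $Z$. By (W), all but at most one of the small tiles at $p$ contain the branch. Let $q$ be the number that do. By (G), $q\ge6$.

The traces of these $q$ tiles contain $p$, have distinct left ends, and have at most $15-c$ nodes each. Hence
$$6\le q\le15-c,$$
so $c\le9$. By (B), the average value of $c$ is 9. Therefore every branch has $c=9$ and $q=6$.

It follows that $p$ lies in exactly 7 small tiles, and hence in exactly 16 large tiles. Thus **the gap containing $p$ is a break, and every large tile meeting that gap contains $p$**.

Distinct branches have distinct feet. Otherwise, one of the seven small tiles at the common foot would contain both branches and have more than 15 nodes.

### Step 5. A gap contains at most two branches

Let $p$ be a foot. The six small tiles containing its branch have traces of at most six nodes. Their left ends must be $p-5,\dots,p$, and their right ends must be $p,\dots,p+5$.

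Let $Q_p$ be the seventh small tile at $p$. Its trace contains $[p-6,p+6]$, and it has exactly one node in the branch at $p$.

The tile $Q_p$ contains no other foot $p'$. If it did, its trace would be too long for it to be one of the six tiles containing the branch at $p'$, so $Q_p=Q_{p'}$. It would then have at least 14 spine nodes and two branch nodes, which is too many.

Since $Q_p$ has size 15, its trace has exactly 14 nodes. The trace is therefore $[p-6,p+7]$ or $[p-7,p+6]$.

Now suppose that one gap contains feet $p^-<p<p^+$. Reversing the numbering if necessary, assume the trace of $Q_p$ is $[p-6,p+7]$. Then $[p+1,p+7]$ contains no foot, so $p^+>p+7$.

Let $F$ be the tile we leave on going from $p+6$ to $p+7$. It meets the gap but does not contain $p^+$. So it is not $Z$, and by Step 4 it is not large. By (B), it has size 15.

The traces of the seven small tiles at $p$ have right ends $p,\dots,p+5$ and $p+7$. Hence $F$ does not contain $p$, and its trace lies in $[p+1,p+6]$. This interval contains no foot, so $F$ equals its trace. Thus $F$ has at most six nodes, a contradiction.

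There are $2(N-1)$ branches, each lies in a break, and each break contains at most two of them. So **there are at least $N-1$ breaks**.

### Step 6. Reading off the matching

List the regular nodes in spine order. The breaks divide this list into at least $N$ nonempty *blocks*. The regular nodes of each large tile form a nonempty interval of the list, contained in one block.

By (R), these intervals cover every regular node exactly eight times. Between two consecutive regular nodes, as many intervals end as begin. Pairing them up, we divide the large tiles of each block into eight *lanes*, each of which partitions the block.

A large tile of value $s$ contains between $Ms-E$ and $Ms+E$ regular nodes. If two lanes of one block have total values $\sigma$ and $\sigma'$, then
$$M|\sigma-\sigma'|\le9NE<M .$$
Hence all eight lanes of a block have the same total value.

No value belongs to more than seven large tiles, so the eight lanes cannot all be single tiles. Each block therefore contains at least nine large tiles. There are $9N$ large tiles and at least $N$ blocks. So there are exactly $N$ blocks, each with exactly nine large tiles.

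In each block, seven lanes are single tiles of equal value. By (D), these are the seven tiles of value $t_j$ for some $j$, and different blocks give different $j$. The eighth lane consists of two tiles whose values sum to $t_j$. By (D), these values are some $x_j\in X$ and $y_j\in Y$.

Every large tile belongs to exactly one block, so the pairs $(x_j,y_j)$ solve the matching instance. This proves Proposition 6 and Theorem 1. ∎
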